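\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Non-free oriented $\vee$-systems]{Oriented $\vee$-systems and non-free arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{$\vee$-systems, oriented associativity equations, Dunkl connections, free arrangements, nets}
\subjclass{32S22, 52C35, 53D45}

\begin{abstract}
Feigin and Veselov conjectured that the hyperplane arrangement of a $\vee$-system is free. It is shown that the corresponding statement for oriented $\vee$-systems, that is, for logarithmic solutions of the associativity equations with a unity field, is false in every dimension $n\geq 3$. The counterexamples are indecomposable, are defined over $\mathbb{Q}$ and have non-zero weights.

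In dimension three, the non-free systems with non-zero weights whose residues preserve a plane are classified. There is one system on ten lines and a one-parameter family on thirteen lines, and both come from three-term polynomial identities. The original conjecture, in which the multiplication preserves a metric, is not decided here.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Logarithmic solutions of the associativity equations have their poles along hyperplane arrangements, and the arrangements that occur are very special. The first examples come from the chain
\[
\left\{\begin{array}{c}{\rm Coxeter}\\{\rm root~systems}\end{array}\right\}
\longrightarrow
\left\{\vee{\rm -systems}\right\}
\longrightarrow
\left\{\begin{array}{c}{\rm oriented}\\ \vee{\rm -systems}\end{array}\right\}\,.
\]
The first step discards the reflection group and the second discards the metric. On the left the arrangements are free in the sense of Saito, and in the middle they are conjectured to be free. This paper shows that on the right they need not be. We start with the definitions.

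\subsection{Oriented $\vee$-systems}

Let $V$ be a complex vector space of dimension $n$. Consider a finite set of rank one operators
\[
A_H=n_H\otimes\alpha_H\,,\qquad n_H\in V\,,\quad \alpha_H\in V^*\,,
\]
whose kernels $H$ are distinct hyperplanes. The number $a_H={\rm tr}\,A_H=\alpha_H(n_H)$ is the {\em weight} of $H$. A {\em flat} will mean an intersection $X$ of two of the hyperplanes, and we put $A_X=\sum_{H\supset X}A_H$.

\begin{defn}\label{def}
The set $\mathfrak{U}=\{A_H\}$ is an oriented $\vee$-system if:
\begin{itemize}
\item[(i)] $\sum_H A_H={\rm Id}\,;$
\item[(ii)] $[A_H,A_X]=0$ for every flat $X$ and every $H\supset X$.
\end{itemize}
It is indecomposable if there is no non-trivial splitting $V^*=W_1\oplus W_2$ with each $\alpha_H$ in one of the summands.
\end{defn}

Such a system defines a vector potential and a commutative multiplication,
\begin{equation}\label{product}
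F({\bf x})=\sum_H \alpha_H({\bf x})\log\alpha_H({\bf x})\,n_H\,,\qquad
{\bf u}\star{\bf v}=\partial_{\bf u}\partial_{\bf v}F=\sum_H\frac{\alpha_H({\bf u})\,\alpha_H({\bf v})}{\alpha_H({\bf x})}\,n_H\,.
\end{equation}
Condition (i) says that the Euler field ${\bf x}$ is the unity, and (ii) says that $\star$ is associative. The name is due to Alkadhem and Feigin \cite{AF}, who introduced oriented $\vee$-systems as a source of solutions of the oriented associativity equations. Only Definition \ref{def} will be used here.

The $\vee$-systems of Veselov \cite{Ves} are the symmetric case. There the form $\sum\alpha_H\otimes\alpha_H$ is non-degenerate, and $n_H$ is the vector dual to $\alpha_H$. When $n_H$ is normal to $H$ for a Hermitian inner product, (ii) defines the Dunkl systems of Couwenberg, Heckman and Looijenga \cite{CHL}.

\subsection{Freeness}

An arrangement is {\em free} if the polynomial vector fields tangent to all of its hyperplanes form a free module. Complex reflection arrangements and all their restrictions are free \cite{HR}. Feigin and Veselov \cite{FV2} verified freeness for the known $\vee$-systems and conjectured that it holds in general. For real $\vee$-systems there has been recent progress on the classification \cite{BPV,Fin}.

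It is already known that the unity cannot be dropped. Complex Euclidean $\vee$-systems \cite{FV1} are allowed to have $\sum A_H=0$, and a non-free example of a complex Euclidean $\vee$-system is recorded in \cite{Fin}. This leaves the role of the metric unclear, and raises two questions:
\begin{itemize}
\item{} Do associativity and the existence of a unity force the arrangement to be free?
\item{} If they do not, can the exceptions be described?
\end{itemize}
The first question is the Feigin--Veselov conjecture with the metric removed. It is answered in the negative.

\begin{thm}\label{thmA}
For every $n\geq 3$ there is an indecomposable oriented $\vee$-system in dimension $n$, defined over $\mathbb{Q}$ and with non-zero weights, whose arrangement is not free. Its characteristic polynomial has $2\lfloor (n-1)/2\rfloor$ non-real roots.
\end{thm}

The second question is answered for one class of three-dimensional systems. The systems $\mathfrak{U}_{10}$ and $\mathfrak{U}_{13}({\bf p})$ are defined in Section \ref{examples}.

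\begin{thm}\label{thmB}
Let $\mathfrak{U}$ be a three-dimensional oriented $\vee$-system with non-zero weights, and suppose that the operators $A_H$ have a common invariant plane. Then the arrangement of $\mathfrak{U}$ fails to be free if and only if $\mathfrak{U}$ is linearly isomorphic to $\mathfrak{U}_{10}$ or to one of the systems $\mathfrak{U}_{13}({\bf p})$.
\end{thm}

These results fall short of deciding the conjecture of \cite{FV2} itself. The examples have an invariant hyperplane, and Section \ref{comments} shows that this is impossible for an indecomposable symmetric system.

Two results on freeness will be used. Regard one hyperplane as lying at infinity, and let $\chi_0(t)$ be the characteristic polynomial of the remaining affine arrangement. The characteristic polynomial of the whole arrangement is $(t-1)\chi_0(t)$. For $d$ affine lines in a plane,
\begin{equation}\label{chi}
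\chi_0(t)=t^2-d\,t+\sum_q(m_q-1)\,,
\end{equation}
where $q$ runs over the affine intersection points and $m_q$ lines pass through $q$.

\begin{thm}\label{criteria}
{\rm (a)} \cite{Terao} The characteristic polynomial of a free arrangement has only integer roots.

{\rm (b)} \cite{Abe} If some line of a projective line arrangement carries exactly $N$ intersection points and $\chi_0(N-1)=0$, then the arrangement is free.
\end{thm}

\noindent Part (b) is the three-dimensional case of Abe's division theorem.

\section{Singularity properties}

The first result is standard \cite{Kohno,CHL,Ves}, and its proof is included for completeness. It follows the pattern used for elliptic $\vee$-systems in \cite{Str}: the poles of the associator cancel plane by plane, and what remains vanishes because of its degree.

\begin{prop}
The multiplication (\ref{product}) is associative if and only if condition {\rm (ii)} holds.
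\end{prop}

{\sl Proof} Let $\Gamma=\sum A_H\,d\log\alpha_H$, so that $\Gamma({\bf u})$ is multiplication by ${\bf u}$. A commutative product is associative exactly when its multiplication operators commute, that is, when $\Gamma\wedge\Gamma=0$. The residue of $\Gamma\wedge\Gamma$ along $H$ is
\[
\sum_{X\subset H}[A_H,A_X]\,d\log\beta_X\,,
\]
where $\beta_X$ is a linear equation of $X$ in $H$. These logarithmic forms are linearly independent, so the residues all vanish if and only if (ii) holds. In that case $\Gamma\wedge\Gamma$ is holomorphic. Its coefficients are homogeneous of degree $-2$, so it is zero. $~~\Box$

\medskip

Call a flat {\em double} if it lies on exactly two hyperplanes, and {\em multiple} otherwise.

\begin{lem}\label{local}
{\rm (a)} At a double flat $H\cap K$, condition {\rm (ii)} is equivalent to $\alpha_H(n_K)=\alpha_K(n_H)=0$.

{\rm (b)} At a multiple flat $X$, condition {\rm (ii)} is equivalent to the existence of a number $\lambda_X$ with
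\[
\alpha_H\circ A_X=\lambda_X\alpha_H\,,\qquad A_Xn_H=\lambda_Xn_H\qquad{\rm for~all~}H\supset X\,.
\]
In this case $2\lambda_X=\sum_{H\supset X}a_H$.
\end{lem}

{\sl Proof} Part (a) follows from
\[
[A_H,A_K]=\alpha_H(n_K)\,n_H\otimes\alpha_K-\alpha_K(n_H)\,n_K\otimes\alpha_H
\]
and the independence of $\alpha_H$ and $\alpha_K$.

For (b), the operator $A_X$ commutes with $n_H\otimes\alpha_H$ if and only if $n_H$ and $\alpha_H$ are eigenvectors with a common eigenvalue. At least three pairwise independent covectors $\alpha_H$ lie in the two-dimensional annihilator of $X$, so these eigenvalues all agree. Since $A_X$ kills $X$, its trace is $2\lambda_X$. $~~\Box$

\medskip

When $n=3$ the hyperplanes are lines in a projective plane and the flats are points. Relations of the following type go back to \cite{CHL,Panov}.

\begin{lem}\label{weight}
Let $n=3$. Let $\nu_H$ be the number of multiple points on $H$, and let $D_H$ be the total weight of the lines meeting $H$ in double points. Then
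\[
(\nu_H-1)\,a_H+D_H=1\,.
\]
\end{lem}

{\sl Proof} Compose (i) with $\alpha_H$ and use Lemma \ref{local}. This gives $\sum_X(\lambda_X-a_H)=1-a_H$, summed over the multiple points of $H$. The trace of (i) then gives
\[
3=a_H+D_H+\sum_X(2\lambda_X-a_H)=a_H+D_H+2(1-a_H)+\nu_Ha_H\,,
\]
which is the result. $~~\Box$

\section{Systems with an invariant plane}\label{affine}

Until the end of Section \ref{main}, $n=3$, all the weights are non-zero, and $U=\ker z$ is a plane preserved by every $A_H$.

If $H\neq U$ then $A_HU=\mathbb{C}\,n_H$, so $n_H\in U$. Composing (i) with $z$ shows that $U$ belongs to the arrangement and that
\[
A_U=e\otimes z\qquad{\rm with}\qquad z(e)=1\,.
\]
We regard $U$ as the line at infinity of the affine plane $\{z=1\}$, and take $O=e$ as the origin.

Each of the other lines has an equation $\ell_H=p_H$, where $\ell_H$ is a linear form on $U$, chosen to be the same for parallel lines. The restriction of $A_H$ to $U$ is $a_H\Pi_H$, where $\Pi_H$ is a projection with kernel $\ker\ell_H$. Put
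\[
u_H=2\Pi_H-1\,.
\]
This is a traceless involution of $U$, and $\ell_H\circ u_H=\ell_H$. The operator $A_H$ is determined by the line $H$, its weight and $u_H$.

A maximal set of at least two parallel affine lines will be called a {\em class}. An affine line parallel to no other will be called a {\em single}. Two affine lines are {\em orthogonal} if $u_H=-u_K$.

\begin{prop}\label{conditions}
These data form an oriented $\vee$-system if and only if the following conditions hold.
\begin{itemize}
\item[(A1)] The two lines through an affine double point are orthogonal. At an affine multiple point $q$, one has $\sum_{H\ni q}a_Hu_H=0$.
\item[(A2)] Every single passes through $O$. Within a class $u_H$ is constant, $\sum a_H=1$ and $\sum a_Hp_H=0$.
\item[(A3)] Summing over all the affine lines, $\sum a_H=2$ and $\sum a_Hu_H=0$.
\end{itemize}
\end{prop}

{\sl Proof} At an affine point $q$ we have $V=U\oplus\mathbb{C}q$. The operators $A_H$ with $q\in H$ kill $q$ and preserve $U$, so (ii) may be tested on $U$. By Lemma \ref{local}, it says that $\Pi_H+\Pi_K=1$ at a double point, and that $\sum a_H\Pi_H$ is scalar at a multiple point. This is (A1).

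A single $H$ meets $U$ in a double point, where (ii) reduces to $\alpha_H(e)=0$. A class meets $U$ in a multiple point $X$. Write $\alpha_H=\ell-p_Hz$ for the lines of the class and put $\xi=\sum n_H$. Then
\[
A_X=e\otimes z+\xi\otimes\ell-\Big(\sum p_Hn_H\Big)\otimes z\,.
\]
Since $z\circ A_X=z$, we must have $\lambda_X=1$. The equations $A_Xn_H=n_H$ and $A_Xe=e$ become $n_H=a_H\xi$ and $\sum p_Hn_H=0$, and these are equivalent to the conditions on a class in (A2). Conversely, when they hold, $A_X=e\otimes z+\xi\otimes\ell$ with $\ell(\xi)=1$, and Lemma \ref{local}(b) applies.

Given (A2), we have $\sum A_He=e$. Hence (i) reduces to $\sum a_H\Pi_H=1$, which is (A3). $~~\Box$

\medskip

\noindent The following consequences will be used repeatedly:
\begin{itemize}
\item{} The direction of $H$ is the $(-1)$-eigenline of $u_H$. So for non-parallel lines, $u_H$ and $u_K$ are linearly independent unless the lines are orthogonal.
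\item{} Each direction is orthogonal to at most one other direction.
\item{} Two lines that are neither parallel nor orthogonal meet in a multiple point.
\item{} Two singles meet only at $O$.
\end{itemize}

\section{Examples of non-free systems}\label{examples}

In both examples $U=\{x_1+x_2+x_3=0\}$, and $(i,j,k)$ denotes a permutation of $(1,2,3)$. The lines $x_i={\rm const}$ carry an involution $u_i$, and the lines orthogonal to them carry $-u_i$.

\subsection{The systems $\mathfrak{U}_{13}({\bf p})$}

Let $p_1,p_2,p_3$ be distinct non-zero numbers with
\[
p_1+p_2+p_3=0\,.
\]
Let $u_i$ be the involution of $U$ that interchanges $x_j$ and $x_k$. Then $u_1+u_2+u_3=0$. The affine lines are as follows:
\begin{center}
\begin{tabular}{c|ccc}
line & number & weight & involution\\
\hline
$x_i=p_a$ & $9$ & $1/3$ & $u_i$\\
$x_j=x_k$ & $3$ & $-1/3$ & $-u_i$
\end{tabular}
\end{center}
The directions are those of the roots and minuscule weights of $A_2$, taken with opposite signs. The same combination occurs in the elliptic $\vee$-systems of \cite{Str}.

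None of the numbers $-2p_a$ lies in $\{p_1,p_2,p_3\}$. Indeed, $-2p_1=p_1$ would give $p_1=0$, and $-2p_1=p_2$ would give $p_3=p_1$. The affine intersection points are therefore:
\begin{itemize}
\item{} six triple points, the permutations of $(p_1,p_2,p_3)$;
\item{} nine triple points, the permutations of $(p_a,p_a,-2p_a)$;
\item{} the triple point $O$;
\item{} nine double points, the permutations of $(p_a,-p_a/2,-p_a/2)$.
\end{itemize}
These account for $16\cdot3+9=57$ pairs, which is the number of non-parallel pairs among the twelve lines.

At each triple point the sum in (A1) is $\frac13(u_1+u_2+u_3)=0$. At each double point the lines are orthogonal. Condition (A2) is immediate. The sums in (A3) are $3-1=2$ and $\frac43(u_1+u_2+u_3)=0$. Adding the line at infinity thus gives an oriented $\vee$-system $\mathfrak{U}_{13}({\bf p})$. By (\ref{chi}),
\[
\chi_0(t)=t^2-12\,t+41\,.
\]
The roots are $6\pm\sqrt{-5}$, so the arrangement is not free. It is defined over $\mathbb{Q}$ when ${\bf p}=(1,2,-3)$, for example.

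\subsection{The system $\mathfrak{U}_{10}$}

Give $U^*$ the inner product with
\[
\langle x_1,x_1\rangle=\langle x_2,x_2\rangle=3\,,\qquad\langle x_1,x_2\rangle=-1\,,
\]
so that $\langle x_3,x_3\rangle=4$. Let $\Pi_i$ be the orthogonal projection of $U$ with kernel $\{x_i=0\}$, and put $u_i=2\Pi_i-1$.

The dual quadratic form on $U$ is $Q=\frac18(3x_1^2+2x_1x_2+3x_2^2)$. The identity $x_1^2+x_2^2+\frac12x_3^2=4Q$ says that $3\Pi_1+3\Pi_2+2\Pi_3=4$, that is,
\[
3u_1+3u_2+2u_3=0\,.
\]
Also $\langle x_1,x_3-2x_2\rangle=\langle x_2,x_3-2x_1\rangle=0$. The affine lines are as follows:
\begin{center}
\begin{tabular}{c|ccc}
line & number & weight & involution\\
\hline
$x_1=\pm1$ & $2$ & $1/2$ & $u_1$\\
$x_2=\pm1$ & $2$ & $1/2$ & $u_2$\\
$x_3=0,\pm2$ & $3$ & $1/3$ & $u_3$\\
$x_3=2x_2$ & $1$ & $-1/2$ & $-u_1$\\
$x_3=2x_1$ & $1$ & $-1/2$ & $-u_2$
\end{tabular}
\end{center}
There are nine affine triple points,
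\[
O\,,\quad\pm(1,-1,0)\,,\quad\pm(1,1,-2)\,,\quad\pm(-3,1,2)\,,\quad\pm(1,-3,2)\,,
\]
and four affine double points, $\pm(1,-\frac13,-\frac23)$ and $\pm(-\frac13,1,-\frac23)$. These account for all $31$ non-parallel pairs.

At each triple point the sum in (A1) is $\frac12u_1+\frac12u_2+\frac13u_3=0$, and at each double point the lines are orthogonal. Condition (A2) is immediate. The sums in (A3) are $2$ and $\frac32u_1+\frac32u_2+u_3=0$. This gives an oriented $\vee$-system $\mathfrak{U}_{10}$, defined over $\mathbb{Q}$, with
\[
\chi_0(t)=t^2-9\,t+22\,.
\]
The discriminant is $-7$, so the arrangement is not free.

\section{The Main Theorem}\label{main}

We now prove Theorem \ref{thmB}. The two examples have been shown to be non-free, so it remains to show that every other system satisfying (A1)--(A3) is free.

Let $r$ be the number of classes and $s$ the number of singles. By (A2) and (A3),
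\begin{equation}\label{trace}
r+\sum_{K~{\rm single}}a_K=2\,.
\end{equation}
A single $K$ meets the line at infinity, which has weight $1$, in a double point. Lemma \ref{weight} therefore becomes
\begin{equation}\label{single}
(\nu_K-1)\,a_K+D'_K=0\,,
\end{equation}
where $D'_K$ is the total weight of the affine lines meeting $K$ in double points. For a line $H$ in a class it becomes
\begin{equation}\label{class}
N_H\,a_H+D_H=1\,,
\end{equation}
where $N_H$ is the number of affine multiple points on $H$.

In what follows, freeness is always deduced from Theorem \ref{criteria}(b). Unless stated otherwise it is applied to the line at infinity, which carries $r+s$ intersection points.

\subsection{Reduction to three or four classes}

\begin{lem}\label{small}
The arrangement is free if $r\leq1$, or if $r\geq2$ and some single is not orthogonal to any class.
\end{lem}

{\sl Proof} If $r=0$, all the affine lines pass through $O$, and $\chi_0=(t-1)(t-s+1)$. So the arrangement is free.

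If $r=1$, then $s\geq1$ by (\ref{trace}). A line of the class which misses $O$ meets each single in a double point. Every single is therefore orthogonal to the class, and $s=1$. If the class has $m$ lines then $\chi_0=(t-1)(t-m)$, and the arrangement is free.

Now let $r\geq2$ and let $K$ be any single. Some class is not orthogonal to $K$, and its lines meet $K$ in distinct multiple points. Hence $\nu_K\geq2$, and by (\ref{single}) there is an affine double point on $K$.

Suppose that $K$ is not orthogonal to any class. This double point is then $O$, and it lies on a second single $K'$, orthogonal to $K$. Thus $s=2$, and (\ref{single}) gives
\[
(\nu_K-1)\,a_K=-a_{K'}\,,\qquad(\nu_{K'}-1)\,a_{K'}=-a_K\,.
\]
It follows that $\nu_K=\nu_{K'}=2$ and $a_K+a_{K'}=0$, so $r=2$ by (\ref{trace}). Each class has exactly two lines, and these pass through the multiple points of $K$ and of $K'$. The affine lines are thus the sides and diagonals of a parallelogram. Here $\chi_0=(t-3)^2$ and $r+s=4$, so the arrangement is free. $~~\Box$

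\medskip

From now on $r\geq2$ and every single is orthogonal to a class. Write $K_i$ for the single orthogonal to class $i$, when it exists, and $\nu_i\geq2$ for its number of multiple points. In particular $s\leq r$, and no two singles are orthogonal.

Let $\tau_i$ be the total weight of those lines of class $i$ which meet $K_i$ in a multiple point. Such a line has no double points, so its weight is $1/N_H>0$ by (\ref{class}). Hence $\tau_i\geq0$, with equality exactly when there is no such line. The class has total weight $1$, so (\ref{single}) and (\ref{trace}) give
\begin{equation}\label{key}
-a_{K_i}=\frac{1-\tau_i}{\nu_i-1}\,,\qquad\qquad\sum_{K_i}\frac{1-\tau_i}{\nu_i-1}=r-2\,.
\end{equation}

\begin{lem}\label{points}
{\rm (a)} A multiple point of $K_i$ other than $O$ lies on lines from at least two classes different from class $i$.

{\rm (b)} If $\nu_i=2$ for some $i$, then $s=1$.

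{\rm (c)} If $r=3$, then no two classes are orthogonal.
\end{lem}

{\sl Proof} (a) Such a point lies on no other single and on at most one line of each class. It therefore lies on a line of some class $j\neq i$. If there were only one such $j$, then (A1) would make $u_j$ proportional to $u_i$. This is impossible, since the direction orthogonal to class $i$ is that of $K_i$.

(b) Any other class consists of exactly two lines, one through each multiple point of $K_i$. Neither passes through $O$, because $\sum a_Hp_H=0$ and the weights are non-zero. Hence $O$ is not a multiple point. A second single would make $O$ a double point of two non-orthogonal lines, contrary to (A1).

(c) Suppose that classes $2$ and $3$ are orthogonal. The only possible single is $K_1$, and $a_{K_1}=-1$ by (\ref{trace}). Then (A3) reads $2u_1=0$, which is false. $~~\Box$

\begin{prop}\label{reduction}
Either the arrangement is free, or $r=3$, $s\geq2$, the point $O$ is multiple and every $\nu_i\geq3$.
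\end{prop}

{\sl Proof} Let $r=2$. If $K_i$ existed, it would have a multiple point other than $O$, contradicting Lemma \ref{points}(a). So $s=0$, and the affine lines form an $m_1\times m_2$ grid with $\chi_0=(t-m_1)(t-m_2)$. A line of the first class carries $m_2+1$ intersection points, so the arrangement is free.

Let $r\geq3$. Then $s\geq1$ by (\ref{key}). Suppose that $s=1$, with single $K_1$. Equation (\ref{key}) forces $r=3$, $\nu_1=2$ and $\tau_1=0$. Classes $2$ and $3$ then form a parallelogram with diagonal $K_1$. By Lemma \ref{points}(c), a line of class $1$ meets both lines of class $2$ in multiple points. These points are not on $K_1$, as $\tau_1=0$, so they lie on lines of class $3$. The line must therefore be the other diagonal. This is a contradiction, because a class contains at least two lines.

Thus $s\geq2$. The point $O$ is multiple, since the singles are not orthogonal, and every $\nu_i\geq3$ by Lemma \ref{points}(b). Now (\ref{key}) gives
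\[
r-2\leq s/2\leq r/2\,,
\]
so $r\leq4$.

If $r=4$ then equality holds throughout, so $s=4$, $\nu_i=3$ and $\tau_i=0$ for all $i$. No line of a class passes through $O$. Each class other than class $i$ consists of two lines, one through each of the two remaining multiple points of $K_i$. This gives eight quadruple points, and they account for all $24$ intersections between different classes. The other affine intersections are the quadruple point $O$ and eight double points. Hence
\[
\chi_0=t^2-12t+35=(t-5)(t-7)\,.
\]
Since $r+s=8$, the arrangement is free. $~~\Box$

\subsection{The case of three classes}

Assume the second alternative of Proposition \ref{reduction}. Scale the linear forms of the three classes so that they sum to zero, and call them $x_1,x_2,x_3$.

By Lemma \ref{points}(a), the multiple points of $K_i$ other than $O$ give a bijection between the lines of class $j$ missing $O$ and the lines of class $k$ missing $O$. Since $s\geq2$, all three classes contain the same number $m$ of lines missing $O$, and $m=\nu_i-1\geq2$. Equation (\ref{key}) becomes
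\begin{equation}\label{count}
\sum_{K_i}(1-\tau_i)=m\,.
\end{equation}
Hence $(m,s)$ is one of $(3,3)$, $(2,2)$ and $(2,3)$.

Put $c_i=1-a_{K_i}$, with $c_i=1$ if there is no single $K_i$. By (A3) and (\ref{trace}),
\begin{equation}\label{relation}
c_1u_1+c_2u_2+c_3u_3=0\,,\qquad c_1+c_2+c_3=4\,.
\end{equation}
The $u_i$ are pairwise independent. So every $c_i$ is non-zero, and (\ref{relation}) is the only linear relation between the $u_i$, up to scale.

\medskip

\noindent{\underline{The case $(m,s)=(3,3)$}}

\smallskip

Here every $\tau_i=0$ and $a_{K_i}=-\frac13$, so $u_1+u_2+u_3=0$. Squaring $u_1+u_2=-u_3$ gives $u_1u_2+u_2u_1=-1$, and hence $u_1u_2u_1=u_3$. It follows that $x_2\circ u_1=\gamma x_3$ and $x_3\circ u_1=\gamma^{-1}x_2$ for some $\gamma$. Since $u_1$ fixes $x_2+x_3=-x_1$, we have $\gamma=1$. By symmetry, each $u_i$ interchanges $x_j$ and $x_k$, and $K_i$ is the line $x_j=x_k$.

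No line of a class passes through $O$. The bijections above show that all three classes are given by $x_i\in S$, for one set $S$ of three non-zero numbers. Because $\tau_i=0$, we have $-2p\notin S$ for $p\in S$.

Take distinct $p,p'\in S$. The lines $x_1=p$ and $x_2=p'$ meet in a multiple point. This point is not on $K_3$, as $p\neq p'$. It is not on $K_1$ or $K_2$, as $\tau_1=\tau_2=0$. Hence $-p-p'\in S$. This element differs from $p$ and $p'$, so the three elements of $S$ sum to zero.

Finally, each line of a class has $N_H=4$ and $D_H=-\frac13$, so $a_H=\frac13$ by (\ref{class}). The system is $\mathfrak{U}_{13}({\bf p})$.

\medskip

\noindent{\underline{The case $(m,s)=(2,2)$}}

\smallskip

Let the singles be $K_1$ and $K_2$. Then $\tau_1=\tau_2=0$ and $a_{K_1}=a_{K_2}=-\frac12$. No line of class $1$ or $2$ passes through $O$. As $O$ is multiple, class $3$ contains the line $x_3=0$.

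Let $H$ be a line of class $1$. A multiple point of $H$ is not on $K_1$, so it lies on $K_2$ or on a line of class $2$. These three lines meet $H$ in distinct multiple points, because $\tau_2=0$. Thus $N_H=3$, and $a_H=\frac12$ by (\ref{class}). The same holds in class $2$. By (A2), these classes are $x_1=\pm p$ and $x_2=\pm p'$.

The point where $x_3=0$ meets $x_1=p$ is multiple and lies on no single. Hence $p'=\pm p$, and we may rescale so that $p=1$. The points $\pm(1,1,-2)$ are multiple and lie on no single, so class $3$ is $x_3=0,\pm2$.

The line $K_1$ passes through a point with $x_2=1$ and $x_3=\pm2$ which is on no line of class $1$. So $K_1$ is $x_3=2x_2$, and similarly $K_2$ is $x_3=2x_1$. The involutions $u_1$ and $u_2$ are determined by their eigenlines, $u_3$ by (\ref{relation}), and the remaining weights by (A1). The system is $\mathfrak{U}_{10}$.

\medskip

\noindent{\underline{The case $(m,s)=(2,3)$}}

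\smallskip

Give a line $H$ of class $i$ the {\em mass} $a_H/c_i$, and give $K_i$ the mass $\kappa_i=-a_{K_i}/c_i$. All these masses are non-zero. At an affine multiple point, let $w_i$ be the total mass of the lines through it that belong to class $i$ or equal $K_i$. By the uniqueness of (\ref{relation}), condition (A1) says that
\[
w_1=w_2=w_3\,.
\]
Applied at the multiple points of the singles, this shows that the two lines of a class which miss $O$ have the same pair of masses $\mu,\mu'$ in all three classes.

Suppose first that $\mu=\mu'$. At a multiple point of $K_i$ other than $O$ we have $w_i=\mu$. No line of class $i$ passes through this point, since otherwise $\kappa_i=0$. Hence $\kappa_i=\mu$.

By (\ref{count}) some $\tau_i$ is non-zero, so some class contains a line through $O$. This line meets a line of another class at a point lying on no single, so its mass is $\mu$. Comparing the $w_i$ at $O$ shows that every class contains a line through $O$.

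There are $27$ pairs of lines from different classes. Three pairs meet at $O$ and six meet at triple points on the singles. The other $18$ meet at six further triple points. There are also six affine double points, and $O$ has multiplicity six. Hence
\[
\chi_0=t^2-12t+35=(t-5)(t-7)\,.
\]
Since $r+s=6$, the arrangement is free.

Now suppose that $\mu\neq\mu'$. No line of a class passes through $O$, since its mass would have to equal both $\mu$ and $\mu'$. The condition at $O$ then gives $\kappa_1=\kappa_2=\kappa_3=\kappa$, say.

Let $H_i$ and $H_i'$ be the lines of class $i$ with masses $\mu$ and $\mu'$. The single $K_i$ passes through $H_j\cap H_k$ and through $H_j'\cap H_k'$. The conditions at these two points give
\[
\kappa\in\{\mu,\,\mu-\mu'\}\qquad{\rm and}\qquad\kappa\in\{\mu',\,\mu'-\mu\}\,.
\]
After interchanging $\mu$ and $\mu'$ if necessary, it follows that $\mu=2\mu'$ and $\kappa=\mu'$.

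Therefore $H_j\cap H_k$ is a quadruple point, lying also on $K_i$ and $H_i'$, while $H_j'\cap H_k'$ is a triple point. The remaining affine intersections are the triple point $O$ and the three double points $H_i\cap K_i$. Hence
\[
\chi_0=t^2-9t+20=(t-4)(t-5)\,.
\]
Since $r+s=6$, the arrangement is free. This completes the proof of Theorem \ref{thmB}. $~~\Box$

\section{Higher dimensions}

Systems with an invariant hyperplane can be glued along it. For $b=1,2$, let $\mathfrak{U}_b$ be an oriented $\vee$-system on $V_b=U_b\oplus\mathbb{C}e$. Suppose that it contains the operator $e\otimes z$, where $\ker z=U_b$, and that all of its other vectors $n_H$ lie in $U_b$.

On $V=U_1\oplus U_2\oplus\mathbb{C}e$, extend the operators of each system by zero on the other summand. Let $\mathfrak{U}_1\ast\mathfrak{U}_2$ be the union of the two systems, with $e\otimes z$ taken once.

\begin{prop}\label{glue}
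The set $\mathfrak{U}_1\ast\mathfrak{U}_2$ is an oriented $\vee$-system of the same form. Its polynomial $\chi_0$ is the product of those of $\mathfrak{U}_1$ and $\mathfrak{U}_2$.
\end{prop}

{\sl Proof} Condition (i) holds on each of $U_1$, $U_2$ and $\mathbb{C}e$.

A flat cut out by two hyperplanes of $\mathfrak{U}_b$ lies only on hyperplanes of $\mathfrak{U}_b$, so (ii) is inherited there. Any other flat is $H\cap K$, with $H$ from $\mathfrak{U}_1$, $K$ from $\mathfrak{U}_2$, and neither equal to $\ker z$. A combination of $\alpha_H$ and $\alpha_K$ with non-zero coefficients is non-zero on both $U_1$ and $U_2$, so this flat is double. Since $n_H\in U_1$ and $n_K\in U_2$, we have $\alpha_H(n_K)=\alpha_K(n_H)=0$, and Lemma \ref{local}(a) applies.

The affine arrangement in $\{z=1\}$ is the product of the two affine arrangements, so the characteristic polynomials multiply. $~~\Box$

\medskip

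{\sl Proof of Theorem \ref{thmA}} Let $\mathfrak{L}$ be the two-dimensional system consisting of $e\otimes z$ and $\frac12\xi\otimes(x\pm z)$, where $\xi,e$ is the basis dual to $x,z$. These operators sum to the identity, so (i) and (ii) hold, and $\chi_0=t-2$.

Glue together $\lfloor(n-1)/2\rfloor$ copies of $\mathfrak{U}_{10}$, and one copy of $\mathfrak{L}$ if $n$ is even. The result is an $n$-dimensional system over $\mathbb{Q}$ with non-zero weights. Its characteristic polynomial is
\[
(t-1)\,(t^2-9t+22)^{\lfloor(n-1)/2\rfloor}\,,
\]
multiplied by $t-2$ when $n$ is even. By Theorem \ref{criteria}(a) the arrangement is not free.

It remains to check indecomposability. In any splitting of $V^*$ as in Definition \ref{def}, three pairwise independent covectors spanning a plane must lie in the same summand. Hence the covectors of every class, and those of $\mathfrak{L}$, lie in the summand containing $z$. These covectors span $V^*$, so the splitting is trivial. $~~\Box$

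\section{Three-term identities}

The cancellations in Section \ref{examples} can each be expressed as a single identity on the plane $x_1+x_2+x_3=0$, much as the Frobenius--Stickelberger relation expresses the cancellations for the elliptic $A_2$ system \cite{Str}. For $\mathfrak{U}_{13}({\bf p})$, let
\[
P(x)=(x-p_1)(x-p_2)(x-p_3)\,.
\]
This cubic has no quadratic term, and so
\[
P(x_1)(x_2-x_3)+P(x_2)(x_3-x_1)+P(x_3)(x_1-x_2)=0\,.
\]
For $\mathfrak{U}_{10}$ the identity is
\[
(x_1^2-1)(x_3-2x_2)+(x_2^2-1)(x_3-2x_1)-x_3(x_3^2-4)=0\,.
\]
Both are verified by expansion. They say that the affine lines form $3$-nets of degrees four and three, in the sense of \cite{Yuz}. Nets of these degrees are well known \cite{Urzua,Yuz}, and no novelty is claimed for them as configurations.

Write either identity as $f_1+f_2+f_3=0$, and let $c_i$ be as in (\ref{relation}). On the plane $z=1$, the traceless part of $\Gamma|_U$ is a constant multiple of $\sum c_iu_i\,d\log f_i$. Since $\sum c_iu_i=0$, its flatness is equivalent to
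\[
d\log f_1\wedge d\log f_2+d\log f_2\wedge d\log f_3+d\log f_3\wedge d\log f_1=0\,.
\]
This holds because $f_1/f_3$ and $f_2/f_3$ are functionally dependent, which gives a second check of (A1).

\section{Comments}\label{comments}

The examples cannot be made symmetric by a choice of metric. Suppose that $n_H$ is dual to $\alpha_H$ for a non-degenerate symmetric form, and that $U$ is a proper non-zero invariant subspace. For each $H$, either $n_H\in U$ or $\alpha_H$ vanishes on $U$, and in the second case $n_H\in U^\perp$. By (i) the vectors $n_H$ span $V$, so $V=U\oplus U^\perp$ and the system decomposes.

An indecomposable $\vee$-system therefore has no invariant subspace, and the conjecture of Feigin and Veselov remains open. What Theorem \ref{thmA} shows is that a proof of it must use more than associativity, the unity and the non-vanishing of the weights. It must also use the metric, or some consequence of it such as the irreducibility of the operators $A_H$.

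The family $\mathfrak{U}_{13}({\bf p})$ has a genuine modulus, visible in the cross-ratio of the four lines through a quadruple point at infinity. As ${\bf p}$ tends to $(0,1,-1)$ the thirteen lines remain distinct, the weights do not change, and the multiplication remains associative. The limit has a line of each class through $O$, so it is free by Theorem \ref{thmB}. Freeness is thus not constant in families of oriented $\vee$-systems with fixed weights.

Two further cases in dimension three are not covered by Theorem \ref{thmB}: systems with an invariant line but no invariant plane, and systems with no invariant subspace. Systems with a vanishing weight are also excluded. It would be interesting to know whether an oriented $\vee$-system with no invariant subspace always has a free arrangement. A positive answer would imply the freeness of all $\vee$-systems, real or complex.

\end{document}
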